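\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\CC{{\mathbb C}}
\def\QQ{{\mathbb Q}}
\def\OO{{\mathcal O}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\C{{\mathcal C}}
\def\DD{{\mathbf D}}
\def\GG{{\mathbf G}}
\def\MM{{\mathsf M}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Chern numbers of derived equivalent varieties}
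\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Chern number divisible by $c_1^{n-4}$ is an invariant of the derived category of a smooth complex projective $n$-fold, and that the exponent is optimal. It follows that derived equivalent sixfolds with the same $\chi_y$-genus have the same complex elliptic genus.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behavior of Chern numbers under derived equivalence. A \emph{Chern number} of $n$-folds is a rational polynomial in $c_1,\dots,c_n$ which is weighted homogeneous of degree $n$. It is a \emph{derived invariant} if it takes the same value on any two smooth complex projective $n$-folds $X$ and $Y$ whose bounded derived categories $\DD(X)$ and $\DD(Y)$ are equivalent. Our main result holds in every dimension, with no assumption on the canonical bundle.

\begin{theorem}\label{main}
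Let $n\ge 4$.
\begin{itemize}
\item[(i)] Every Chern number of $n$-folds divisible by $c_1^{n-4}$ is a derived invariant. That is, the following are derived invariants:
\[
c_1^n,\qquad c_1^{n-2}c_2,\qquad c_1^{n-3}c_3,\qquad c_1^{n-4}c_4,\qquad c_1^{n-4}c_2^2 .
\]
\item[(ii)] The exponent is optimal: for $n\geq 5$, the number $c_1^{n-5}c_2c_3$ is not a derived invariant.
\end{itemize}
\end{theorem}

Totaro proved that the Chern numbers which do not change under classical flops are exactly the linear combinations of the coefficients of the complex elliptic genus \cite[Theorem 4.1]{Tot}. Such flops induce derived equivalences, so every derived invariant Chern number is of this form. The converse is the question, raised by Scherotzke and Sibilla \cite{SS}, of whether the elliptic genus is a derived invariant. The elliptic genus can be written as $\chi(X,\omega_X^{\otimes m}\otimes\Theta_X)$, where $\Theta_X$ is a power series of tensor bundles and $m$ is a variable \cite[\S 3]{Tot}. Theorem \ref{main} gives the invariance of the coefficients of $m^n,\dots,m^{n-4}$.

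For $K$-equivalent varieties, the equality of elliptic genera is due to Wang \cite{Wan} and Borisov--Libgober \cite{BL}, and Aluffi \cite{Alu} compared the Chern classes themselves. Less is known for derived equivalences. The Euler number and the signature are derived invariants; the second fact was reported by Antieau and refined by Abuaf \cite{AbuSig}. The Hodge numbers, and hence the $\chi_y$-genus, are derived invariants in dimension at most four and for fivefolds with trivial canonical bundle (see \cite{PS,Abu,AbuSig}). Note that the invariance of the canonical ring controls the volume of $K_X$, which in general differs from $K_X^n$.

Our second result depends on the equivalence. Let $Z\subset X\times Y$ be the support of its kernel. The relations $x\sim y$ for $(x,y)\in Z$ generate an equivalence relation on $X\sqcup Y$, whose classes we call \emph{leaves}. The general leaves are the fibers of a fibration over a variety of some dimension $d\le n$ (Lemma \ref{structure}).

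\begin{theorem}\label{euler}
Suppose $\DD(X)\simeq\DD(Y)$ and let $0\le k\le n$. If $k\ge d-3$, or if $d=n$, then
\[
\int_X c_1^kc_{n-k}=\int_Y c_1^kc_{n-k}.
\]
\end{theorem}

In dimension six these results reduce the question on the elliptic genus to the conjectural invariance of Hodge numbers.

\begin{corollary}\label{six}
Let $X$ and $Y$ be derived equivalent sixfolds.
\begin{itemize}
\item[(i)] They have the same elliptic genus if and only if they have the same $\chi_y$-genus.
\item[(ii)] This is the case if $c_1(X)^2\ne0$ in $H^4(X,\QQ)$ and $X$ is not birational to a genus one fibration.
\end{itemize}
\end{corollary}

We do not prove the derived invariance of the whole elliptic genus in general. Remark \ref{limit} explains where the argument stops.

Here is the idea of Theorem \ref{euler}. If all leaves were the fibers of a morphism, one would compare the Euler characteristics of their parts in $X$ and in $Y$, and apply MacPherson's theory of Chern classes. However, a special leaf may be an infinite union of subvarieties, and then it has no Euler characteristic. In \S\ref{motives} we replace the Euler characteristic by a Hattori--Stallings rank, defined on a category of motives parametrized by the leaves. The construction uses weights, in the manner of Gillet--Soul\'e \cite{GS} and Bondarko \cite{Bon}. The remaining number $c_1^{n-4}c_2^2$ is treated in \S\ref{numbers}, by applying an argument of Abuaf \cite{Abu} to a general leaf.

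\medskip
\noindent\textbf{Notation.}
We work over $\CC$. Schemes are reduced, separated and of finite type, fiber products carry the reduced structure, and points are closed points. Equivalences are exact and $\CC$-linear. Constructible functions, cohomology and algebraic $K$-theory have rational coefficients. We often use that a constructible set covered by countably many constructible subsets is covered by finitely many of them.

\section{Leaves of an equivalence}\label{leaves}

We fix an equivalence $\Phi\colon\DD(X)\to\DD(Y)$ with kernel $\E$, and set
\[
Z=\operatorname{Supp}\E\subset X\times Y,\qquad T=X\sqcup Y .
\]
The following facts are standard (see \cite{Kaw} and \cite[Chapter 6]{Huy}). The kernel of a quasi-inverse of $\Phi$ has the same support. The two projections of $Z$ are surjective with connected fibers $Z_x$ and $Z_y$. The pull-backs of $K_X$ and $K_Y$ to $Z$ are numerically equivalent.

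Let $R_m\subset T\times T$ be the closed set of pairs joined by at most $m$ steps along $Z$. Two points lie in the same leaf if and only if they form a pair in some $R_m$. The two pull-backs of $K_T$ to $R_m$ are numerically equivalent, since a curve in $R_m$ is dominated by a curve of chains.

\subsection{General and special leaves}
We use the following quotient theorem \cite{Cam}, \cite[Theorem IV.4.16]{Kol}. \emph{Let a normal projective variety be covered by a proper family of connected closed subsets. Then some dense open subset carries a proper morphism whose fibers are equivalence classes for the relation generated by the family.}

\begin{lemma}\label{structure}
There are a dense open set $T^*\subset T$ and a proper surjective morphism $T^*\to U^*$ onto an irreducible normal variety, say of dimension $d$, such that:
\begin{itemize}
\item[(i)] every fiber is a leaf, and the general one meets $X$ and $Y$ in smooth connected varieties;
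\item[(ii)] some closed set $B\subset T$ with $\dim B\le d-2$ meets every leaf not contained in $T^*$.
\end{itemize}
Moreover $c_1(X)^{d+1}=0$ and $c_1(Y)^{d+1}=0$ in cohomology.
\end{lemma}

\begin{proof}
The quotient theorem for the family $\{Z_y\}_{y\in Y}$ gives a proper fibration $f\colon X^\circ\to U^\circ$ whose fibers are the traces of leaves on $X$. The set $Y^\circ=\{y : Z_y\subset X^\circ\}$ is open, and $g(y):=f(Z_y)$ is a single point for $y\in Y^\circ$. By Zariski's main theorem $g$ is a morphism. It is proper with connected fibers, because this holds for $Z\cap(X^\circ\times Y)\to U^\circ$. After shrinking $U^\circ$, we may assume that it is smooth and quasi-projective, and that $f$ and $g$ are smooth.

By flattening, choose a normal projective compactification $\overline U$ of $U^\circ$ over which the closures $\widetilde X\subset X\times\overline U$ and $\widetilde Y\subset Y\times \overline U$ of the graphs of $f$ and $g$ are flat. Denote their fibers by $X_u$ and $Y_u$. Then $\widetilde X\times_{\overline U}\widetilde Y$ is irreducible, so it maps into some $R_m$. Hence $X_u\cup Y_u$ lies in a single leaf for every $u\in\overline U$.

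For $t\in T$ put $U_t=\{u: t\in X_u\cup Y_u\}$. This set is connected by Zariski's main theorem. For $y\in Y$ put
\[
C_y=U_y\cup\bigcup_{x\in Z_y}U_x .
\]
The second term is connected, since $Z_y$ is. It meets $U_y$, because the closure of $\{(x,y,g(y)) : y\in Y^\circ,\ x\in Z_y\}$ lies in $\widetilde X\times_{\overline U}\widetilde Y$ and maps onto $Y$. So the $C_y$ are connected, and they are the fibers of a closed subset of $Y\times\overline U$. Let $N$ be the union of those of positive dimension. It is closed and disjoint from $U^\circ$. Set $U^*=\overline U\smallsetminus N$.

Let $u\in U^*$, and let $(x,y)\in Z$ satisfy $x\in X_u$ or $y\in Y_u$. Then $u\in C_y$, so $C_y=\{u\}$ and $U_x=U_y=\{u\}$. Thus $X_u\cup Y_u$ is a whole leaf, and its points lie over no other point of $\overline U$. The part of $\widetilde X\sqcup\widetilde Y$ over $U^*$ therefore maps isomorphically onto an open set $T^*\subset T$. This proves (i).

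A general hyperplane section $N'$ of $N$ has dimension at most $d-2$ and meets every $C_y$ of positive dimension. All points of a given $C_y$ determine the same leaf. So for $B$ we may take the image in $X$ of a closed subset of $\widetilde X$ of dimension $\dim N'$ mapping onto $N'$. This proves (ii).

Finally, let $H\subset\widetilde X$ be a $d$-dimensional subvariety dominating $\overline U$, and let $\Gamma$ be a resolution of $\widetilde X\times_{\overline U}H$. The two pull-backs of $K_X$ to $\Gamma$ are numerically equivalent, hence cohomologous, and one of them comes from $H$. The other map $\Gamma\to X$ is surjective, so $c_1(X)^{d+1}=0$. The same argument applies to $Y$.
\end{proof}

\subsection{Marked schemes}
The set of leaves need not be a variety, but we can describe the maps into it.

\begin{definition}
A \emph{marking} of a scheme $S$ is a map $\lambda$ from $S(\CC)$ to the set of leaves with the following property: there are a proper surjection $h\colon S^+\to S$ and a morphism $t\colon S^+\to T$ such that $\lambda(h(s))$ is the leaf of $t(s)$ for all $s\in S^+$. Marked schemes, and the morphisms which preserve the markings, form a category $\MM$. For $S,V\in\MM$, an \emph{incidence} is a closed subset $\Sigma\subset S\times V$ on which the two markings agree.
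\end{definition}

Markings pull back along arbitrary morphisms, and $T$ has a tautological marking. Pulling $R_m$ back to $S^+\times V^+$ and taking the image, we get an increasing sequence of incidences $\Sigma_m\subset S\times V$. Their union is the whole set where the markings agree. Consequently:
\begin{equation}\label{closure}
\parbox{0.84\textwidth}{\emph{the closure of a constructible subset of $S\times V$ on which the markings agree is an incidence, and it lies in some $\Sigma_m$.}}
\end{equation}

We fix an integer $k\ge0$. Constructible functions push forward along any morphism, by integration against the Euler characteristic with compact supports. If $h$ is surjective, there is a constructible function $\sigma$ with $h_*\sigma=1$: take multisections over a stratification and divide by their degrees. In particular $h_*$ is surjective.

Let $c_*$ be MacPherson's transformation from constructible functions to Chow groups \cite{Mac}. It commutes with proper push-forward, and sends the function $1$ on a smooth variety to its total Chern class.

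\begin{lemma}\label{measure}
There are linear forms $\mu_S$ on the constructible functions on $S$, for all $S\in\MM$, which commute with push-forward in $\MM$ and satisfy
\[
\mu_T(\phi)=\int_T c_1(T)^k\cap c_*(\phi).
\]
\end{lemma}

\begin{proof}
Define $\mu_T$ by this formula. If $a,b\colon W\to T$ induce the same marking, then
\begin{equation}\label{transport}
\mu_T(a_*\psi)=\mu_T(b_*\psi)
\end{equation}
for every constructible function $\psi$ on $W$. Indeed, $(a,b)$ maps into some $R_m$. Lifting $\psi$ to a scheme of chains, we reduce to the two projections of $W=Z$. There \eqref{transport} follows from the naturality of $c_*$ and the projection formula.

Given $\phi$ on $S$, choose $(S^+,h,t)$ as in the definition and $\phi^+$ with $h_*\phi^+=\phi$. Put $\mu_S(\phi)=\mu_T(t_*\phi^+)$. By taking the disjoint union of two choices, we see that this is well defined provided it vanishes when $h_*\phi^+=0$. In that case choose $\sigma$ with $h_*\sigma=1$. The function $\phi^+\boxtimes\sigma$ on $S^+\times_SS^+$ has push-forwards $\phi^+$ and $0$, so \eqref{transport} applies. Compatibility with a morphism $S_1\to S$ follows by taking $S_1^+=S_1\times_SS^+$.
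\end{proof}

We write $\mu(S)=\mu_S(1)$. Thus $\mu(X)$ and $\mu(Y)$ are the two sides of Theorem \ref{euler}.

\subsection{Transversals}
\begin{definition}
A constructible subset $A$ of a marked scheme is \emph{negligible} if some closed set $B_0\subset T$ of dimension $<k$ meets every leaf in $\lambda(A)$. A marked scheme $U$ is \emph{transversal} if, for every $S\in\MM$ and every incidence $\Sigma\subset S\times U$, the set of points of $S$ over which $\Sigma$ has infinite fiber is negligible.
\end{definition}

Negligible sets are stable under finite unions, and under images and preimages in $\MM$. A marked scheme of dimension $<k$ is negligible. The form $\mu_S$ vanishes on a function with negligible support: by \eqref{closure} the function lifts to an incidence in $S\times B_0$, and we can push it forward to $B_0$. Also by \eqref{closure}, open subsets of a transversal scheme are transversal, and it is enough to test transversality with $S=T$.

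\begin{lemma}\label{dichotomy}
Assume $k\ge d-3$, and let $S$ be an irreducible projective marked variety. Then at least one of the following holds:
\begin{itemize}
\item[(i)] some dense open subset of $S$ is transversal;
\item[(ii)] there are morphisms $S\leftarrow\widetilde S\to S_1$ of irreducible projective marked varieties, with $\widetilde S\to S$ birational and $\dim S_1<\dim S$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $S$ is normal. For an incidence $\Sigma\subset T\times S$, let $A_\Sigma\subset S$ be the union of the positive-dimensional components of the fibers of $\Sigma\to T$. It is a closed set.

Suppose that $A_\Sigma=S$ for some $\Sigma$. Apply the quotient theorem to the fibers of the Stein factorization of $\Sigma\to T$. We get a fibration of a dense open subset of $S$, whose fibers have positive dimension and constant marking. Extend it to a flat morphism $\widetilde S\to S_1$ of projective varieties, with $\widetilde S\to S$ birational. The two markings of $\widetilde S\times_{S_1}\widetilde S$ agree on a dense open subset, hence everywhere by \eqref{closure}. So the marking descends to $S_1$, and (ii) holds.

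From now on assume that $A_\Sigma\neq S$ for all $\Sigma$. If $\dim S\le k+1$, a general hyperplane section of $A_\Sigma$ has dimension $<k$ and meets every infinite fiber of $\Sigma\to T$. So $S$ is transversal.

Otherwise $\dim S\ge k+2>\dim B$, with $B$ as in Lemma \ref{structure}. Let $U\subset S$ be the open set of points marked by a leaf in $T^*$. If $U$ were empty, some incidence $\Sigma\subset B\times S$ would map onto $S$, and $A_\Sigma=S$ for dimension reasons. So $U$ is dense. As $U$ is normal, the marking defines a morphism $U\to U^*$. This morphism is generically finite onto its image, since otherwise the closure $\Sigma$ of $T^*\times_{U^*}U$ would have $A_\Sigma=S$. After shrinking, each leaf marks only finitely many points of $U$, and (i) holds.
\end{proof}

\begin{remark}\label{limit}
This is the only place where the bound $k\ge d-3$ is used. For smaller $k$ we cannot exclude that the sets $A_\Sigma$ have infinitely many non-negligible components, with Zariski dense union.
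\end{remark}

\section{The motive of the leaves}\label{motives}

In this section we prove that $\mu(X)=\mu(Y)$ when $k\ge d-3$.

\subsection{Motives parametrized by the leaves}
For a scheme $S$, let $\K(S)$ be the presentable stable $\infty$-category of modules over the rational $K$-theory spectrum $\mathrm{KGL}_\QQ$ in the motivic stable homotopy category of $S$. Let $\GG_S$ be the $!$-pull-back of the unit from the point. We need the following standard properties (see \cite[\S 4, \S 13]{CD}, \cite{Hoy} and \cite{Jin}).
\begin{itemize}
\item[(M1)] The functors $f^!$ preserve colimits, and $f^!$ and $f_*$ preserve compact objects. Cartesian squares give isomorphisms $g^!f_*\simeq f'_*g'^!$. If $f$ is proper, $f_*$ is left adjoint to $f^!$. A closed immersion $i$ with open complement $j$ gives a triangle $i_*i^!\to\mathrm{id}\to j_*j^!$.
\item[(M2)] The mapping spectrum $\Map(\mathbf 1_S,\GG_S)$ is the $K$-theory $G(S)$ of coherent sheaves, which is connective. This identification respects proper push-forwards, external products and refined Gysin maps. If $S$ is smooth, the class $[\OO_S]$ is an isomorphism $\mathbf 1_S\simeq\GG_S$.
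\end{itemize}
In particular, if $w\colon W\to S$ is proper with $W$ smooth, and $w'\colon W'\to S$ is arbitrary, then
\begin{equation}\label{maps}
\Map(w_*\GG_W,\,w'_*\GG_{W'})\simeq G(W\times_SW').
\end{equation}

We set $\K=\lim_{S\in\MM^{\mathrm{op}}}\K(S)$, the limit being taken along $!$-pull-backs. An object $F$ of $\K$ is a compatible family of objects $F(S)\in\K(S)$. The next lemma will be used twice.

\begin{lemma}\label{induction}
Let $\mathcal F$ be a functor from $\MM^{\mathrm{op}}$ to presentable stable $\infty$-categories, with colimit preserving transition functors $f^!$, and let $V\in\MM$. Assume that, for every incidence $\Sigma\subset S\times V$ with projections $a\colon\Sigma\to S$ and $b\colon\Sigma\to V$, the functor $a^!$ has a left adjoint $a_\sharp$ commuting with base change in $S$. Then the evaluation $\lim\mathcal F\to\mathcal F(V)$ has a left adjoint $\Ind_V$, and
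\[
(\Ind_VN)(S)\simeq\colim_{\Sigma\subset S\times V}a_\sharp b^!N .
\]
The unit of the adjunction is given by the diagonal of $V\times V$.
\end{lemma}

\begin{proof}
Extend $\mathcal F$ to presheaves on $\MM$ by turning colimits into limits. The final presheaf is the colimit of all representable presheaves $S$. Hence $V$ is the colimit over $S$ of the products of presheaves $S\times V$. By \eqref{closure}, such a product is the filtered union of the incidences. So the evaluation functor is the limit over $S$ of the functors
\[
\mathcal F(S)\longrightarrow\lim_{\Sigma\subset S\times V}\mathcal F(\Sigma).
\]
These have the left adjoints $\colim_\Sigma a_\sharp$. They commute with base change along $S_1\to S$, because the preimages of the incidences of $S\times V$ are cofinal among those of $S_1\times V$. Such adjoints pass to the limit and are computed termwise \cite[Corollary 4.7.4.18]{Lur}.
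\end{proof}

By (M1), the lemma applies to $\mathcal F=\K(-)$ and any projective $V\in\MM$, with $a_\sharp=a_*$. We put
\[
M(V)=\Ind_V\GG_V\in\K .
\]
For a morphism $f\colon V\to S$ of projective marked schemes we have $\Ind_V\simeq\Ind_S\circ f_*$, by uniqueness of adjoints.

\begin{proposition}\label{iso}
There is an isomorphism $M(X)\simeq M(Y)$.
\end{proposition}

\begin{proof}
For smooth projective $V,V'\in\MM$, Lemma \ref{induction} and \eqref{maps} give
\[
\Hom\bigl(M(V),M(V')\bigr)=\colim_{\Sigma\subset V\times V'}G_0(\Sigma),
\]
and the identity of $M(V)$ corresponds to $[\OO_\Delta]$.

Let us compute the composition of $\alpha\in G_0(\Sigma)$ and $\beta\in G_0(\Sigma')$, where $\Sigma'\subset V'\times V''$. Evaluate the morphism $M(V')\to M(V'')$ at $V$. On the term $a_*b^!\GG_{V'}$ indexed by $\Sigma$, it is $a_*b^!(\beta)$ followed by the push-forward along $p_{13}\colon\Sigma\times_{V'}\Sigma'\to V\times V''$. Therefore
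\begin{equation}\label{convolution}
\beta\circ\alpha=p_{13*}\,\Delta_{V'}^!(\alpha\boxtimes\beta).
\end{equation}
By (M2), this is the usual convolution of kernels, in $K$-theory with supports.

The kernels of $\Phi$ and of a quasi-inverse define classes in $G_0(Z)$. As complexes, their two convolutions are isomorphic to the structure sheaves of the diagonals. Hence the two classes are inverse to each other.
\end{proof}

\subsection{A rank function}
We now pass to a category in which a transversal scheme may be cut into pieces. A \emph{partition} of $S\in\MM$ is a scheme $S_1\to S$ which is the disjoint union of finitely many disjoint locally closed subsets of $S$, with negligible complement. Partitions form a cofiltered system, in which the smooth ones are cofinal, and they are stable under base change in $\MM$. Hence
\[
\K'(S)=\colim_{S_1}\K(S_1)
\]
is again a functor on $\MM^{\mathrm{op}}$. The colimit is taken in presentable $\infty$-categories, along $!$-restrictions. There is a natural transformation $\delta\colon\K(-)\to\K'(-)$, and for $N$ compact we have
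\begin{equation}\label{germs}
\Map(\delta N,\delta N')\simeq\colim_{S_1}\Map(N|_{S_1},N'|_{S_1}).
\end{equation}
We set $\K'=\lim_{S\in\MM^{\mathrm{op}}}\K'(S)$, and denote the induced exact functor by $\delta\colon\K\to\K'$.

Let $U$ be transversal and let $\Sigma\subset S\times U$ be an incidence. For every sufficiently fine partition $S_1$ of $S$, the morphism $\Sigma\times_SS_1\to S_1$ is finite \'etale. The schemes $\Sigma\times_SS_1$ are cofinal among the partitions of $\Sigma$. By (M1), the functor $a^!\colon\K'(S)\to\K'(\Sigma)$ thus has a left adjoint $a_\sharp$ which commutes with base change and satisfies
\begin{equation}\label{sharp}
a_\sharp\,\delta\simeq\delta\,a_* .
\end{equation}
So Lemma \ref{induction} provides a functor $\Ind'_U\colon\K'(U)\to\K'$. For $U$ smooth and transversal, and $w\colon W\to U$ smooth and projective, we put
\[
P(W/U)=\Ind'_U\,\delta(w_*\GG_W).
\]
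Let $\C\subset\K'$ be the thick subcategory generated by these objects.

\begin{proposition}\label{rank}
There is a homomorphism $\tau\colon K_0(\C)\to\QQ$ such that $\tau\bigl(P(W/U)\bigr)=\mu(W)$ for all $W\to U$ as above.
\end{proposition}

\begin{proof}
Let $P=P(W/U)$ and $P'=P(W'/U')$. By Lemma \ref{induction}, \eqref{maps}, \eqref{germs} and \eqref{sharp},
\begin{equation}\label{PP}
\Map(P,P')\simeq\colim_{\Sigma,\,U_1}G\bigl(W|_{U_1}\times_U\Sigma\times_{U'}W'\bigr),
\end{equation}
where $\Sigma\subset U\times U'$ runs over incidences and $U_1$ over smooth partitions of $U$. This spectrum is connective, so $\Hom(P,P'[i])=0$ for $i>0$. Under this vanishing, Bondarko's theorem \cite[Theorem 4.3.2, Proposition 5.2.2 and Theorem 5.3.1]{Bon} identifies $K_0(\C)$ with the split Grothendieck group of the category of direct summands of finite sums of the generators.

It is therefore enough to construct linear forms $\theta\colon\operatorname{End}(P)\to\QQ$ such that
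\begin{equation}\label{cyclic}
\theta(\beta\alpha)=\theta(\alpha\beta)\qquad\text{and}\qquad\theta(\mathrm{id}_P)=\mu(W)
\end{equation}
for all $\alpha\colon P\to P'$ and $\beta\colon P'\to P$. Indeed, we then let $\tau$ take the value $\sum_i\theta(e_{ii})$ on the image of an idempotent matrix $(e_{ij})$.

Represent $\alpha$ as in \eqref{PP}, with $\Sigma$ finite \'etale over $U_1$. It is a class on a smooth projective family over $\Sigma|_{U_1}$. Restriction to the fibers gives classes
\[
\alpha_{u,u'}\in K_0(W_u\times W'_{u'})\qquad\text{for }(u,u')\in\Sigma|_{U_1},
\]
and we put $\alpha_{u,u'}=0$ for all other pairs. A change of representative alters these classes only for $u$ in a negligible set. The computation which led to \eqref{convolution} applies over sufficiently fine partitions. It shows that, for composable morphisms and for $u$ outside a negligible set,
\[
(\beta\alpha)_{u,u''}=\sum_{u'}\beta_{u',u''}\circ\alpha_{u,u'} .
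\]
Here $\circ$ is the convolution of kernels, and the sum is finite.

For $\gamma\in K_0(W_u\times W_u)$ let $\tr\gamma=\chi(W_u,\Delta^*\gamma)$. This trace is invariant under cyclic permutation of a convolution, and is locally constant in smooth projective families. Its value on $[\OO_\Delta]$ is the topological Euler characteristic of $W_u$. We define
\[
\theta(\alpha)=\mu_U\bigl(u\mapsto\tr\alpha_{u,u}\bigr)\qquad\text{for }\alpha\in\operatorname{End}(P).
\]
This does not depend on the representative, since $\mu_U$ ignores negligible sets. Moreover $\theta(\mathrm{id}_P)=\mu_U(w_*1)=\mu(W)$.

Finally, given $\alpha\colon P\to P'$ and $\beta\colon P'\to P$, consider the constructible function
\[
\phi(u,u')=\tr(\beta_{u',u}\circ\alpha_{u,u'})=\tr(\alpha_{u,u'}\circ\beta_{u',u})
\]
on $\Sigma$. Outside negligible sets, its push-forwards to $U$ and $U'$ are $u\mapsto\tr(\beta\alpha)_{u,u}$ and $u'\mapsto\tr(\alpha\beta)_{u',u'}$. By Lemma \ref{measure} we get $\theta(\beta\alpha)=\mu_\Sigma(\phi)=\theta(\alpha\beta)$, which proves \eqref{cyclic}.
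\end{proof}

\begin{proposition}\label{compute}
Assume $k\ge d-3$. For every projective $V\in\MM$, the object $\delta M(V)$ lies in $\C$ and $\tau(\delta M(V))=\mu(V)$.
\end{proposition}

\begin{proof}
We use induction on $\dim V$, starting with the empty scheme. If $V_0\subset V$ is closed with open complement $j\colon W\to V$, then (M1) gives a triangle
\begin{equation}\label{triangle}
M(V_0)\longrightarrow M(V)\longrightarrow\Ind_Vj_*\GG_W ,
\end{equation}
and $\mu(V)=\mu(V_0)+\mu(W)$. The third term of \eqref{triangle} does not change under a projective modification of $V$ which is an isomorphism over $W$. By induction, we may therefore replace $V$ by any projective birational modification. In particular we may assume that $V$ is irreducible.

Apply Lemma \ref{dichotomy} repeatedly, starting with $S=V$, and resolve singularities. Since the dimension of $S$ drops at each step, we may assume that $V$ is smooth and maps onto a projective marked variety $S$ which has a transversal dense open subset $\iota\colon U\to S$. Shrink $U$ so that both $U$ and the restriction $w\colon W=V|_U\to U$ are smooth. Put $N=w_*\GG_W$ and $V_0=V\smallsetminus W$. The third term of \eqref{triangle} is then $F=\Ind_S\iota_*N$.

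By base change and \eqref{closure}, the value of $F$ at any $S'\in\MM$ is
\[
F(S')\simeq\colim_{\Sigma\subset S'\times U}a_*b^!N .
\]
The diagonal of $U\times U$ gives a morphism $N\to F(U)$, and so by adjunction a morphism $P(W/U)\to\delta F$. Its value at $S'$ is the colimit of the isomorphisms \eqref{sharp}. Hence $\delta F\simeq P(W/U)$. We conclude by \eqref{triangle}, Proposition \ref{rank} and the induction hypothesis for $V_0$.
\end{proof}

\section{Chern numbers under derived equivalence}\label{numbers}

\subsection{Proof of Theorem \ref{euler}}
If $k\ge d-3$, Propositions \ref{iso} and \ref{compute} give
\[
\int_Xc_1^kc_{n-k}=\tau(\delta M(X))=\tau(\delta M(Y))=\int_Yc_1^kc_{n-k}.
\]

If $d=n$, Lemma \ref{structure} provides a birational map $X\dashrightarrow Y$ whose graph lies in $Z$. The pull-backs of $K_X$ and $K_Y$ to a common resolution are numerically equivalent. By the negativity lemma the two relative canonical divisors coincide, so $X$ and $Y$ are $K$-equivalent, as in \cite{Kaw}. By \cite[Theorem 1.1]{Alu}, the total Chern classes of $X$ and $Y$ are then push-forwards of one rational class on the common resolution. The projection formula gives the equality for all $k$. \qed

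\subsection{Leaves of dimension at most four}
To deal with $c_1^{n-4}c_2^2$ we restrict the kernel to a general leaf. For kernels supported on a fiber product, such restrictions are carried out at the level of categories in \cite{LO} and \cite[\S 3]{CL}; we only need them in $K$-theory. The rank argument and the use of the Hodge--Riemann relations below are those which Abuaf applied to fourfolds \cite{Abu}.

\begin{proposition}\label{todd}
If $n-d\le4$, then $\chi(X,\omega_X^{\otimes m})=\chi(Y,\omega_Y^{\otimes m})$ for all $m\in\mathbb Z$.
\end{proposition}

\begin{proof}
It suffices to find a line bundle $L$ on $X$ such that $\Phi(L)$ has non-zero rank. Indeed, the trace then makes $\omega_Y^{\otimes m}$ a direct summand of $\mathbf R\mathcal Hom(\Phi L,\Phi L\otimes\omega_Y^{\otimes m})$. The cohomology of this complex is $H^*(X,\omega_X^{\otimes m})$, because $\Phi$ commutes with Serre functors. So $h^q(Y,\omega_Y^{\otimes m})\le h^q(X,\omega_X^{\otimes m})$ for all $q$, and equality follows by symmetry.

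Let $\Psi$ be a quasi-inverse of $\Phi$, and keep the notation of the proof of Lemma \ref{structure}. Over $U^\circ$, the kernel of $\Psi$ is set-theoretically supported on the smooth variety $X^\circ\times_{U^\circ}Y^\circ$. By d\'evissage it defines a class $\kappa$ in $K_0$ of that variety. Fix $u\in U^\circ$, and write $F=X_u$ and $e=\dim F=n-d$. For $y\in Y_u$, the restriction $\kappa_y\in K_0(F)$ pushes forward to $[\Psi\OO_y]$. The class $v=\ch(\kappa_y)\in H^*(F)$ does not depend on $y$. It is non-zero, since $\chi(\Psi\OO_Y,\Psi\OO_y)=1$. By Riemann--Roch,
\begin{equation}\label{rk}
\operatorname{rk}\Phi(L)=\chi(L,\Psi\OO_y)=\int_Fz\,e^{-c_1(L)},\qquad\text{where } z=v\td(F)\neq0 .
\end{equation}
This settles the case where $F$ is a point, so assume $e>0$.

Let $H\subset Y$ be an intersection of $e$ general very ample divisors. It meets $Y_u$ transversally in $r>0$ points, so $\ch(\Psi\OO_H)|_F=rv$. It follows that $v$ and $z$ lie in the image $I$ of $H^*(X)\to H^*(F)$, and that
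\begin{equation}\label{isotropic}
r\int_Fv^\vee v\td(F)=\chi(\Psi\OO_H,\Psi\OO_y)=\chi(\OO_H,\OO_y)=0 .
\end{equation}

By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Del}, $I$ is the space of monodromy invariants. Hence an ample class $h$ of $X$ satisfies hard Lefschetz on $I$. Let $J\subset I^2$ be the subspace of Hodge classes. By semisimplicity of polarized Hodge structures, $J$ consists of restrictions of $\QQ$-divisors on $X$. For $e\ge2$, the form $\int_FDD'h^{e-2}$ is non-degenerate on $J$ by the Hodge index theorem, and the Hodge classes of $I^{2e-2}$ are those of $h^{e-2}J$.

Suppose that \eqref{rk} vanishes for all $L$, and let $z_j$ be the component of $z$ in $I^{2j}$. Then
\[
\int_Fz_j\,D_1\cdots D_{e-j}=0\qquad\text{for all } j \text{ and all } D_1,\dots,D_{e-j}\in J .
\]
This gives $z_0=z_e=0$ and, by the previous paragraph, $z_1=z_{e-1}=0$. As $z\ne0$, we must have $e=4$ and $z=z_2$. The Hodge class $hz_2\in I^6$ is orthogonal to $J$, so it vanishes too. Thus $z_2$ is a non-zero primitive rational class of type $(2,2)$. By the Hodge--Riemann relations,
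\[
\int_Fv^\vee v\td(F)=\int_Fz_2^2>0,
\]
which contradicts \eqref{isotropic}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
(i) If $d<n-4$, then $c_1^{n-4}$ vanishes on both $X$ and $Y$ by Lemma \ref{structure}, and there is nothing to prove. So assume $d\ge n-4$.

Either $d=n$ or $n-4\ge d-3$. Hence Theorem \ref{euler} applies to every $k\ge n-4$, and gives the first four numbers of the statement. Comparing the coefficients of $m^{n-4}$ in Proposition \ref{todd}, we see that $c_1^{n-4}\td_4$ takes the same value on $X$ and $Y$. Since
\[
720\td_4=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4 ,
\]
so does $c_1^{n-4}c_2^2$.

(ii) By \cite[\S 1 and Theorem 4.1]{Tot}, the Chern numbers of fivefolds which are invariant under classical flops are spanned by the monomials other than $c_2c_3$. So there are smooth projective fivefolds $X_1$ and $X_2$, related by a classical flop, on which only this monomial differs. They are derived equivalent (see \cite{BO} and \cite[Theorem C]{VdB}), and so are their products with $Q=\mathbb P^{n-5}$. We have
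\[
\int_{X_i\times Q}c_1^{n-5}c_2c_3=\int_Qc_1^{n-5}\cdot\int_{X_i}c_2c_3+\cdots,
\]
where the omitted terms are multiples of Chern numbers of $X_i$ divisible by $c_1$. Since $\int_Qc_1^{n-5}\ne0$, the values for $i=1,2$ differ. \qed

\subsection{Proof of Corollary \ref{six}}
By \cite[Theorem 4.1]{Tot}, the elliptic genus maps onto a polynomial ring with generators of degrees $1,2,3,4$. Its coefficients in degree six therefore span a space of dimension $9$. By Theorem \ref{main}, the five monomials divisible by $c_1^2$ are invariant under classical flops, so they lie in this space.

The coefficients of $\chi_y$ also lie in it, and span a space of dimension at most four by Serre duality. This space contains $c_6$, the Todd genus $\td_6$, the signature $\operatorname{sign}$, and $c_1c_5$ \cite{LW}. Modulo $c_1$ we have
\begin{align*}
60480\td_6&\equiv10c_2^3-c_3^2-9c_2c_4+2c_6,\\
945\operatorname{sign}&\equiv10c_2^3+62c_3^2-72c_2c_4-124c_6 .
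\end{align*}
Hence these four numbers are linearly independent modulo $c_1^2$. Together with the five monomials, they span all coefficients of the elliptic genus. This proves (i).

For (ii), recall that $c_6$ and the signature are derived invariants \cite{AbuSig}. As $c_1(X)^2\neq0$, Lemma \ref{structure} gives $d\ge2$, so the Todd genera agree by Proposition \ref{todd}. If $d=5$, the general leaf meets $X$ in a smooth curve with trivial normal bundle on which $K_X$ has degree zero. This curve has genus one, contrary to the hypothesis. So $d\le4$ or $d=6$, and Theorem \ref{euler} with $k=1$ gives the equality of the numbers $c_1c_5$. \qed

\end{document}
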